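\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title[The fully fractional heat equation of higher order]
{The Liouville Exponent of the Fully Fractional Heat Equation of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n,s)=(n+2s)/(n-2s)$. For $1<p<p(n,s)$, the equation $(\partial_t-\Delta)^su=u^p$ is known to have no positive entire solution when $s\le1$, and no positive stationary solution in any order. We show that in high order the parabolic threshold is not $p(n,s)$, but essentially $p(n,s-1)$. For every $n\ge1$, $s>1$ and $1<p<p(n,s-1)$, we prove that nonnegative entire solutions vanish, with no growth or symmetry assumption, and that solutions in an arbitrary open set satisfy a universal pointwise bound. The proof uses no energy. It rests on a Li--Yau inequality, obtained by a change of variables in the parabolic Riesz potential. We then show that the loss of one order cannot be avoided. Given $\varepsilon>0$, for every sufficiently large $s$ there is a dimension $n$ in which bounded positive entire solutions exist for all $p$ between $p(n,s-1+\varepsilon)$ and $p(n,s)$. In particular, the Liouville theorem of Lin and Wei--Xu for the polyharmonic Lane--Emden equation does not extend to powers of the heat operator.
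\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the master equation of higher order
\begin{equation}\label{eq:main}
 H^su:=(\partial_t-\Delta)^su=u^p,\qquad u\ge0,\qquad n\ge1,\quad s>1,\quad p>1,
\end{equation}
in $\R^n\times\R$ and in its open subsets. The operator $H^s$ is the inverse of the parabolic Riesz potential
\begin{equation}\label{eq:potential}
 H^{-s}f(x,t)=\int_0^\infty\!\!\int_{\R^n}K(y,r)f(x-y,t-r)\dd y\dd r
 =\frac1{\Gamma(s)}\int_0^\infty r^{s-1}S_rf(x,t)\dd r .
\end{equation}
Here $S_rf(x,t)=e^{r\Delta}f(x,t-r)$, and
\begin{equation}\label{eq:kernel}
 K(y,r)=c_{n,s}\,r^{-a}e^{-|y|^2/(4r)},\qquad a=\frac n2+1-s,\qquad
 c_{n,s}=\frac1{(4\pi)^{n/2}\Gamma(s)} .
\end{equation}
We set $K=0$ for $r\le0$.

As is customary for higher fractional orders, solutions are defined through the potential. Given an open set $\Omega\subset\R^n\times\R$, we call $u$ a \emph{solution in $\Omega$} if $u=H^{-s}f$ for some measurable $f\ge0$ on $\R^n\times\R$, the function $u$ is finite and continuous in $\Omega$, and $f=u^p$ in $\Omega$. Outside $\Omega$ the source $f$ is arbitrary; it carries the exterior data and the memory. A solution is \emph{entire} if $\Omega=\R^n\times\R$, and \emph{ancient} if $\Omega=\R^n\times(-\infty,T)$. For integer $s$, the entire solutions are exactly the nonnegative classical solutions of the differential equation \eqref{eq:main}; see Lemma~\ref{lem:representation}.

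We write
\[
 p(n,\sigma)=\frac{n+2\sigma}{n-2\sigma}\quad\text{if }n>2\sigma,
 \qquad p(n,\sigma)=\infty\quad\text{if }n\le2\sigma .
\]
For stationary solutions, the Sobolev exponent $p(n,s)$ is the threshold in every order. The equation $(-\Delta)^su=u^p$ has positive solutions when $p=p(n,s)$ and none when $1<p<p(n,s)$. Nonexistence is due to Gidas and Spruck~\cite{GS} for $s=1$, and to Lin~\cite{Lin} and Wei and Xu~\cite{WX} for integer $s\ge2$. For the integral equation of arbitrary order see Chen, Li, and Ou~\cite{CLO} and Li~\cite{Li}.

The time-dependent problem has so far shown the same threshold. For $s=1$, after partial results such as that of Bidaut-V\'eron~\cite{BV}, Quittner~\cite{Q} excluded positive entire solutions for all $1<p<p(n,1)$. For $0<s<1$, Ferreira and de Pablo~\cite{FdP} treated exponents up to the Fujita exponent
\[
 p_F(n,s)=1+\frac{2s}{n+2-2s},
\]
and Sire, Wei, Wu, and Ye~\cite{SWWY} classified self-similar solutions. Guo, Ouyang, and Xie~\cite{GOX} recently reached the whole range $1<p<p(n,s)$ for $n\ge2$, together with a universal local bound. Their paper is the starting point of ours. Both \cite{Q} and \cite{GOX} reduce the parabolic statement to the elliptic one through the dissipation of an energy.

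These results suggest that $p(n,s)$ should be the parabolic threshold in all orders. However, dissipation reflects the inequality $\tau\operatorname{Im}(i\tau+|\xi|^2)^s\ge0$, which fails once $s>2$. Test function arguments~\cite{MP} need no energy, but they stop at the Fujita exponent. We show that a Liouville theorem survives in every order, well beyond the Fujita range, and that the expected threshold is wrong.

We begin with the nonexistence result.

\begin{theorem}\label{thm:liouville}
Let $n\ge1$, $s>1$, and $1<p<p(n,s-1)$. Then $u\equiv0$ is the only entire solution of \eqref{eq:main}.
\end{theorem}

Since $p(n,s-1)=1+4(s-1)/(n+2-2s)$ when $n+2>2s$, this range is strictly larger than the Fujita range for every $s>2$. The theorem follows from a local estimate. Put
\[
 d_{\mathrm p}\bigl((x,t),(y,\tau)\bigr)=\max\{|x-y|,|t-\tau|^{1/2}\},
 \qquad \alpha=\frac{2s}{p-1},
\]
and let $\operatorname{dist}_{\mathrm p}$ be the corresponding distance to a set.

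\begin{theorem}\label{thm:universal}
Let $n\ge1$, $s>1$, and $1<p<p(n,s-1)$. There is $C=C(n,s,p)$ such that every solution of \eqref{eq:main} in an open set $\Omega\subsetneq\R^n\times\R$ satisfies
\begin{equation}\label{eq:universal}
 u(P)\le C\operatorname{dist}_{\mathrm p}(P,\Omega^c)^{-\alpha}\qquad\text{for all }P\in\Omega .
\end{equation}
\end{theorem}

For $\Omega=\R^n\times(0,T)$, this gives the type~I bound $u\le C\bigl(t^{-\alpha/2}+(T-t)^{-\alpha/2}\bigr)$, with a constant independent of the past of the solution.

Our third theorem says that the order $s-1$ in these statements cannot be replaced by $s-1+\varepsilon$ for any $\varepsilon>0$.

\begin{theorem}\label{thm:failure}
For every $\varepsilon\in(0,1)$ there is $d_0>0$ with the following property. For each $d_1\ge d_0$ there is $s_0$ such that, whenever
\[
 s\ge s_0,\qquad d_0\le n-2s\le d_1,\qquad p(n,s-1+\varepsilon)\le p\le p(n,s),
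\]
equation \eqref{eq:main} has a bounded positive entire solution, and the estimate \eqref{eq:universal} fails.
\end{theorem}

With $d_1=d_0+2$, the theorem applies to every large order in a suitable dimension, and to every large dimension with a suitable integer order. The interval of subcritical exponents that it covers has length tending to infinity with $s$. For $p<p(n,s)$ the solutions necessarily depend on time. Thus, for a scalar, scale-invariant and order-preserving equation, the elliptic Liouville theorem does not imply the parabolic one.

The proof of Theorem~\ref{thm:liouville} replaces the energy by a Harnack inequality with explicit constants.

\begin{proposition}\label{prop:harnack}
Let $n\ge1$, $s>1$, $1<p<p(n,s-1)$, and $\theta=p/(p+1)$. Every ancient solution of \eqref{eq:main} in $\R^n\times(-\infty,T)$ satisfies
\begin{equation}\label{eq:harnack}
 u(x+z,t+h)\ge u(x,t)\exp\Bigl(-\frac{|z|^2}{4\theta h}\Bigr)
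 \qquad\text{for }x,z\in\R^n,\ h>0,\ t+h<T .
\end{equation}
In particular, $uu_t\ge\theta|\nabla u|^2$ wherever $u$ is differentiable.
\end{proposition}

Inequalities of this kind go back to Li and Yau~\cite{LY}. For $s=1$ and restricted ranges of $p$, semilinear versions have been obtained from the maximum principle; see \cite{CCM,SW}. Our argument is of a different nature. We assume \eqref{eq:harnack} with an additional loss $e^{-\Lambda h}$, apply it to the source $u^p$, and compare the two potentials by an explicit affine change of variables. The Jacobian produces a gain exactly when $p<p(n,s-1)$, and this gain forces $\Lambda=0$. The use of a coupling to prove a Harnack inequality is similar in spirit to \cite{ATW}. The passage from bounded entire solutions to \eqref{eq:universal} follows the doubling method of Pol\'a\v cik, Quittner, and Souplet~\cite{PQS}, as adapted to $H^s$ in \cite{GOX}.

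Theorem~\ref{thm:failure} comes from a delay effect. In high order, a source concentrated near a sphere of radius $\rho$ at one instant is felt most strongly after a definite time. If $p$ is large, it then triggers a new source near a sphere of radius about $\rho\sqrt{\alpha/(2a-\alpha)}$. The spheres shrink when $\alpha<a$, whereas $p\le p(n,s)$ only means $\alpha\ge a-1$. We exploit this gap through solutions at the threshold of global existence, a device that goes back to \cite{NST}.

\begin{remark}
Theorems~\ref{thm:liouville} and~\ref{thm:failure} locate the threshold up to an arbitrarily small fraction of one order, but only in the regime of Theorem~\ref{thm:failure}. We do not compute $d_0$ or $s_0$. Outside that regime we do not decide what happens for $p(n,s-1)\le p<p(n,s)$.
\end{remark}

Section~2 contains the integral representation and two properties of the potential. Section~3 proves the Harnack inequality and the Liouville theorem for bounded solutions. Section~4 derives the local estimate and removes the boundedness assumption. Theorem~\ref{thm:failure} is proved in Section~5.

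\section{Preliminaries}

\noindent\textbf{Notation.}
\begin{itemize}
\item $Q_R(P)$ is the open ball of radius $R$ and center $P$ for $d_{\mathrm p}$, and $Q_R=Q_R(0)$.
\item The letters $a$ and $\alpha$ always have the meaning fixed above, and $a_+=\max\{a,0\}$.
\item If $u=H^{-s}f$ is a solution, then so is $\lambda^\alpha u(\lambda x,\lambda^2t)$ in the rescaled set, with source $\lambda^{\alpha p}f(\lambda x,\lambda^2t)$.
\end{itemize}

The first lemma shows that, in integer order, the integral formulation involves no extra hypothesis.

\begin{lemma}[Integral representation]\label{lem:representation}
Let $s$ be a positive integer. Every nonnegative classical solution of $H^su=u^p$ in $\R^n\times\R$ satisfies $u=H^{-s}u^p$. Conversely, every positive continuous solution of $u=H^{-s}u^p$ is smooth and satisfies $H^su=u^p$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(Q_2)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_1$, and put $\chi_R(x,t)=\chi(x/R,t/R^2)$. Testing the equation with $\chi_R^k$, where $k\ge2sp/(p-1)$ is an integer, gives
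\[
 \int u^p\chi_R^k\le CR^{-2s}\int u\chi_R^{k-2s}
 \le CR^{-2s+(n+2)(1-1/p)}\Bigl(\int u^p\chi_R^k\Bigr)^{1/p}.
\]
Hence the mean of $u$ over $Q_R$ is at most $CR^{-\alpha}$.

The kernel $K$ is a fundamental solution of $H^s$, smooth away from the origin. By scaling, $H^s(\chi_RK)=\delta_0+e_R$, where $e_R$ is supported in $Q_{2R}$ and $|e_R|\le CR^{-n-2}$. Convolution with $u$ yields
\[
 (\chi_RK)*u^p=u+e_R*u .
\]
At each point the last term tends to zero as $R\to\infty$. Thus $u=K*u^p$.

Conversely, this identity gives $H^su=u^p$ in distributions, and interior parabolic regularity shows that a positive solution is smooth.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $s\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $u=H^{-s}f$ with $f\ge0$, then $S_ru\le u$ for all $r>0$.
\item A bounded solution in $\R^n\times(-\infty,T)$ is either zero or positive throughout that set.
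\end{enumerate}
\end{lemma}

\begin{proof}
The semigroup property gives
\[
 S_ru=\frac1{\Gamma(s)}\int_r^\infty(r'-r)^{s-1}S_{r'}f\dd r'\le u .
\]
For (ii), suppose that $u\le B$ and $u(x_0,t_0)=0$. Since $K>0$ for $r>0$, we have $u=0$ for $t\le t_0$. Then
\[
 \sup_{t<t_0+h}u\le\frac{B^{p-1}h^s}{\Gamma(s+1)}\sup_{t<t_0+h}u .
\]
So $u$ vanishes on a further time interval whose length depends only on $B$, $p$ and $s$. Repeating this proves (ii).
\end{proof}

We shall also need to know that distant sources produce nearly constant potentials. The idea of comparing derivatives of the kernel with its value at a later point is taken from the proof of \cite[Proposition~1.3]{GOX}.

\begin{lemma}[Exterior sources]\label{lem:exterior}
Let $f\ge0$, $P_R=(0,R^2/2)$, and $w=H^{-s}(f\one_{Q_R^c})$. If $H^{-s}f(P_R)<\infty$, then
\[
 |w(P)-w(P')|\le C(n,s)\,\frac{d_{\mathrm p}(P,P')}{R}\,H^{-s}f(P_R)
 \qquad\text{for }P,P'\in Q_{R/4}.
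\]
\end{lemma}

\begin{proof}
By scaling, assume $R=1$. Let $(x,t)\in Q_{1/4}$ and $(x',t')\notin Q_1$ with $t'<t$. Put $y=x-x'$, $r=t-t'$, and $d=\frac12-t\in(\frac7{16},\frac9{16})$. The inequality
\[
 \frac{|y-x|^2}{r+d}\le\frac{|y|^2}{r+d/2}+\frac{|x|^2}{d/2}
\]
and direct differentiation give
\[
 \frac{(K+|\nabla K|+|\partial_rK|)(y,r)}{K(y-x,r+d)}
 \le C\Bigl(1+\frac dr\Bigr)^{|a|}\Bigl(1+\frac1r+\frac{|y|^2}{r^2}\Bigr)
 \exp\Bigl(-\frac{c|y|^2}{r(r+1)}\Bigr).
\]
The right side is bounded for $r\ge\frac12$. If $r<\frac12$, then $|t'|<1$, so $|x'|\ge1$ and $|y|\ge\frac34$. The right side is then bounded as well.

The denominator is $K(P_1-(x',t'))$. Integrating along the segment from $P$ to $P'$, and then against $f$, proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:liouville} for bounded solutions}

Throughout this section, $s>1$, $1<p<p(n,s-1)$, and $u$ is a solution in $\R^n\times(-\infty,T)$ with $0<u\le B$. Set
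\[
 \theta=\frac p{p+1},\qquad \gamma=\frac n{p+1}-a .
\]
The condition $p<p(n,s-1)$ is equivalent to $\gamma>0$.

For $P=(x,t)$, let $\mathbb E_P$ denote integration in $(y,r)$ against the probability measure
\[
 u(P)^{-1}K(y,r)\,u^p(x-y,t-r)\dd y\dd r .
\]
For $z\in\R^n$ and $0<h<T-t$, define
\[
 L(P,z,h)=\log\frac{u(x+z,t+h)}{u(x,t)}+\frac{|z|^2}{4\theta h},
 \qquad J(P,h)=\mathbb E_P\log\Bigl(1+\frac hr\Bigr).
\]
Our aim is to prove $L\ge0$. We bound $L$ from below in two ways. The first bound leaves the source in place.

\begin{lemma}\label{lem:first}
We have $L\ge-a_+J$ and $J\le Ch$, where $C=C(s,p,B)$.
\end{lemma}

\begin{proof}
Since $|y+z|^2/(r+h)\le|y|^2/r+|z|^2/h$ and $\theta<1$,
\[
 K(y+z,r+h)\ge\Bigl(1+\frac hr\Bigr)^{-a}e^{-|z|^2/(4\theta h)}K(y,r).
\]
Multiply by $u^p(x-y,t-r)$ and integrate over $y\in\R^n$ and $r>0$. The left side gives at most $u(x+z,t+h)$. Jensen's inequality now yields $L\ge-aJ\ge-a_+J$.

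By Lemma~\ref{lem:basic}(i), $S_r(u^p)\le B^{p-1}u$. Therefore
\[
 \frac Jh\le\mathbb E_P\frac1r
 \le1+\frac1{\Gamma(s)u(P)}\int_0^1r^{s-2}S_r(u^p)(P)\dd r
 \le1+\frac{B^{p-1}}{(s-1)\Gamma(s)} .\qedhere
\]
\end{proof}

The second bound, which is the main step, moves the source as well.

\begin{lemma}[Transport estimate]\label{lem:second}
Suppose that $L\ge-\Lambda h$ for all $(P,z,h)$. Then, for all $(P,z,h)$,
\[
 L\ge-\Lambda h+\gamma\,\frac{p-1}p\,J .
\]
\end{lemma}

\begin{proof}
Fix $P=(x,t)$, $z$ and $h$. For $r>0$, put
\[
 h'=\frac hp,\qquad r'=r+h-h',\qquad \lambda=\sqrt{r'/r}>1,\qquad
 k=\theta h,\qquad k'=\frac k{p^2}.
\]
The choice of $\theta$ gives $k-k'=h-h'$, that is, $r'+k'=r+k$. For $y\in\R^n$, let $Y=y+z$, and define $y'$ and $z'$ by
\begin{equation}\label{eq:map}
 y'-\frac{r'}{r+k}\,Y=\frac\lambda p\Bigl(y-\frac r{r+k}\,Y\Bigr),
 \qquad z'=Y-y' .
\end{equation}
Completing the square, we find
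\[
 \frac{|y|^2}r+\frac{|z|^2}k=\frac{|Y|^2}{r+k}+\frac{r+k}{rk}\Bigl|y-\frac r{r+k}\,Y\Bigr|^2 .
\]
The same formula holds for $(y',z',r',k')$. Since $\lambda^2/p^2=r'k'/(rk)$, it follows that
\begin{equation}\label{eq:cost}
 \frac{|y'|^2}{r'}+\frac{|z'|^2}{k'}=\frac{|y|^2}r+\frac{|z|^2}k .
\end{equation}

By \eqref{eq:map}, $y'$ is the sum of $Ay$ and a multiple of $z$, where $A=(r'+\lambda k/p)/(r+k)$. Using $k/r=p^2(\lambda^2-1)/(p^2-1)$, we obtain
\[
 A=\frac{(p^2-1)\lambda^2+p\lambda(\lambda^2-1)}{p^2\lambda^2-1}
 =\lambda\,\frac{\lambda+p}{p\lambda+1}.
\]
Thus $(y,r)\mapsto(y',r')$ is injective and has Jacobian $A^n$. Moreover, $A=1$ at $\lambda=1$, and
\[
 \frac{\dd\log A}{\dd\log\lambda}
 =1-\frac{(p^2-1)\lambda}{(\lambda+p)(p\lambda+1)}\ge\frac2{p+1},
\]
because $(\lambda+p)(p\lambda+1)\ge(p+1)^2\lambda$. Consequently,
\begin{equation}\label{eq:jacobian}
 A^n\lambda^{-2a}\ge\lambda^{2\gamma}=\Bigl(1+\frac{p-1}p\,\frac hr\Bigr)^\gamma .
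\end{equation}

The point $(x+z-y',t+h-r')$ is the translate of $(x-y,t-r)$ by $(z',h')$. We apply the hypothesis to this pair and raise it to the power $p$. Since $ph'=h$ and $\theta h'/p=k'$, this gives
\[
 u^p(x+z-y',t+h-r')\ge u^p(x-y,t-r)\exp\Bigl(-\frac{|z'|^2}{4k'}-\Lambda h\Bigr).
\]
Together with \eqref{eq:kernel} and \eqref{eq:cost}, we get
\[
 K(y',r')\,u^p(x+z-y',t+h-r')\ge\lambda^{-2a}e^{-|z|^2/(4k)-\Lambda h}\,K(y,r)\,u^p(x-y,t-r).
\]
Multiply by $A^n$ and integrate in $(y,r)$. By the change of variables, the left side gives at most $u(x+z,t+h)$. From \eqref{eq:jacobian} and Jensen's inequality,
\[
 L\ge-\Lambda h+\gamma\,\mathbb E_P\log\Bigl(1+\frac{p-1}p\,\frac hr\Bigr).
\]
The lemma follows because $\log(1+c\xi)\ge c\log(1+\xi)$ for $0\le c\le1$ and $\xi\ge0$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $s>1$ and $1<p<p(n,s-1)$. Every bounded ancient solution satisfies \eqref{eq:harnack}, and every bounded entire solution is zero.
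\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), we may assume $u>0$. Lemma~\ref{lem:first} gives $L\ge-\Lambda h$ for some finite $\Lambda\ge0$. Put $\gamma'=\gamma(p-1)/p>0$. Eliminating $J$ between Lemmas~\ref{lem:first} and~\ref{lem:second}, we find
\[
 L\ge-\frac{a_+}{a_++\gamma'}\,\Lambda h .
\]
Iteration gives $L\ge0$, which is \eqref{eq:harnack}.

If $u$ is entire and positive, then \eqref{eq:harnack} gives $u\ge c_0:=e^{-1/(4\theta)}u(0,0)$ on the set $\{|x|^2<t\}$. Hence
\[
 u(0,3R^2)\ge c_0^p\int_{R^2}^{2R^2}\!\!\int_{|x|<R}K(x,3R^2-t)\dd x\dd t=cR^{2s}
\]
with $c>0$ independent of $R$. This contradicts the boundedness of $u$.
\end{proof}

\section{Proof of the a priori local estimate}

The next implication holds for all exponents. We use it here to prove Theorem~\ref{thm:universal}, and in Section~5 to produce entire solutions.

\begin{proposition}\label{prop:doubling}
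Let $n\ge1$, $s>1$, and $p>1$. If no constant $C$ makes \eqref{eq:universal} valid for all $\Omega$ and all solutions in $\Omega$, then \eqref{eq:main} has a bounded positive entire solution.
\end{proposition}

\begin{proof}
There are solutions $u_j$ in sets $\Omega_j$, and points $P_j\in\Omega_j$, such that $M_j=u_j^{1/\alpha}$ satisfies
\[
 M_j(P_j)\operatorname{dist}_{\mathrm p}(P_j,\Omega_j^c)>2j .
\]
Start from $Z=P_j$. As long as $Q_{j/M_j(Z)}(Z)$ contains a point where $M_j>2M_j(Z)$, replace $Z$ by such a point. All these cylinders lie in the closure of $Q_{2j/M_j(P_j)}(P_j)$, which is a compact subset of $\Omega_j$. Since $M_j$ is bounded on that set, the process stops.

Rescale around the final point $Z$ with $\lambda=1/M_j(Z)$. We obtain solutions $v_j=H^{-s}f_j$ in $Q_j$ with
\[
 v_j(0)=1,\qquad v_j\le2^\alpha\quad\text{in }Q_j .
\]
For $R<j$, write
\[
 v_j=H^{-s}(v_j^p\one_{Q_R})+w_{j,R},\qquad w_{j,R}=H^{-s}(f_j\one_{Q_R^c})\ge0 .
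\]
For fixed $R$, the first terms are equicontinuous on bounded sets, because $K$ is locally integrable. By Lemma~\ref{lem:exterior},
\[
 |w_{j,R}(P)-w_{j,R}(P')|\le CR^{-1}d_{\mathrm p}(P,P')\qquad\text{in }Q_{R/4},
\]
with $C$ independent of $j$ and $R$. A subsequence of $v_j$ therefore converges locally uniformly to a continuous function $v$, with $v(0)=1$ and $0\le v\le2^\alpha$.

The function $v-H^{-s}(v^p\one_{Q_R})$ is nonnegative and inherits the last estimate. Letting $R\to\infty$, we get $v=H^{-s}v^p+c$ for a constant $c\ge0$. If $c>0$, then $v\ge c$ and the potential diverges. Hence $c=0$, and $v$ is an entire solution. It is positive by Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:liouville} and~\ref{thm:universal} and of Proposition~\ref{prop:harnack}]
Theorem~\ref{thm:universal} follows from Propositions~\ref{prop:bounded} and~\ref{prop:doubling}. For an entire solution, we apply it in $Q_R(P)$ and let $R\to\infty$. This proves Theorem~\ref{thm:liouville}.

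For an ancient solution, \eqref{eq:universal} gives $u\le C(T-t)^{-\alpha/2}$. Thus Proposition~\ref{prop:bounded} applies on $\{t<T'\}$ for every $T'<T$, and \eqref{eq:harnack} follows. The differential inequality is obtained by taking $z=-2\theta h\nabla\log u$ and letting $h\downarrow0$.
\end{proof}

\section{Entire solutions below the Sobolev exponent}

Fix $\varepsilon\in(0,1)$. The range of $p$ in Theorem~\ref{thm:failure} corresponds to
\[
 a-1\le\alpha\le\frac{s\,(a-\varepsilon)}{s-1+\varepsilon},
\]
and $n-2s=2a-2$. It is therefore enough to work under the assumptions
\begin{equation}\label{eq:regime}
 a_0\le a\le a_1,\qquad a-1\le\alpha\le a-\frac\varepsilon2,\qquad s\ge s_0 .
\end{equation}
Here $a_0\ge4$ will be chosen large in terms of $\varepsilon$, the number $a_1\ge a_0$ is arbitrary, and $s_0$ will be chosen large in terms of $\varepsilon$ and $a_1$. Both $n=2(s+a-1)$ and $p=1+2s/\alpha$ tend to infinity with $s$.

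In this section, $c$ and $C$ are absolute positive constants, while $C_*$ depends only on $a_1$. Put
\[
 b=2a-\alpha,\qquad q=\sqrt{\alpha/b},\qquad \omega(\xi)=\min\{\xi,\xi^{-1}\}.
\]
Then
\begin{equation}\label{eq:q}
 n-\alpha p=b-2,\qquad \frac{a-1}{a+1}\le q^2\le e^{-\varepsilon/a}.
\end{equation}

\subsection{The radial equation}
We consider functions of $Z=(\rho,t)$, where $\rho=|x|>0$. For $Z'=(\rho',t')$ with $r=t-t'>0$, define
\begin{align*}
 E_n(Z,Z')&=N\rho^\alpha\rho'^{\,b}\,r^{-a}\int_{\mathbb S^{n-1}}e^{-|\rho e_1-\rho'e|^2/(4r)}\dd e,\\
 E(Z,Z')&=N\rho^\alpha\rho'^{\,b}\,r^{-a}e^{-(\rho^2+\rho'^2)/(4r)} .
\end{align*}
Here $\dd e$ is the uniform probability measure on the sphere, and both kernels vanish for $r\le0$. The constant $N=N(\alpha,b)$ is chosen so that
\begin{equation}\label{eq:product}
 E=\phi(\xi)^{\alpha/2}\phi(\zeta)^{b/2},\qquad
 \phi(\xi)=\xi e^{1-\xi},\qquad \xi=\frac{\rho^2}{2\alpha r},\qquad \zeta=\frac{\rho'^2}{2br}.
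\end{equation}
Thus $E\le1$, with equality exactly when $\rho=q\rho'$ and $r=\rho'^2/(2b)$.

For a measure $\sigma$, write $E[\sigma](Z)=\int E(Z,Z')\dd\sigma(Z')$, and likewise for $E_n$. Both kernels, and the measure
\[
 \dd m=\beta_n\,\rho^{-3}\dd\rho\dd t,
\]
are invariant under time translations and parabolic dilations. We choose the constant $\beta_n$ so that $E_n[m]\equiv1$. The next lemma shows that this is possible.

\begin{lemma}\label{lem:kernel}
Assume \eqref{eq:regime} with $s_0$ large.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $0\le E_n-E\le\kappa_n\,\omega(\rho/\rho')$, where $\kappa_n$ depends only on $n$ and $a_1$, and $\kappa_n\to0$ as $n\to\infty$.
\item $C_*^{-1}\le\beta_n\le C_*$.
\item If $\rho_*>0$ and $\psi=\min\{1,(\rho/\rho_*)^\alpha\}$, then $E_n[\psi^pm]\le C_*\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<j\le n-2$, the function $|x|^{-j}$ is superharmonic, so
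\begin{equation}\label{eq:mean}
 \int_{\mathbb S^{n-1}}|\rho e_1-\rho'e|^{-j}\dd e\le\max\{\rho,\rho'\}^{-j}.
\end{equation}
This applies to all $j\le2a+2$, provided that $s\ge3$.

For (i), we may take $\rho'=1$. With $\lambda=\rho/(2r)$,
\[
 1\le\frac{E_n}E=\int_{\mathbb S^{n-1}}e^{\lambda e\cdot e_1}\dd e\le1+\frac{\lambda^2e^\lambda}{2n}.
\]
Hence $E_n-E\to0$ uniformly for $(\rho,r)$ in a compact subset of $(0,\infty)^2$. Next, for $d>0$,
\[
 r^{-a}e^{-d^2/(4r)}\le C_*\min\{r^{-a},\,d^{-2a},\,r\,d^{-2a-2}\}.
\]
By \eqref{eq:mean},
\[
 \frac{E_n}{\omega(\rho)}\le C_*\,\frac{\rho^\alpha}{\omega(\rho)}\,
 \min\bigl\{r^{-a},\,\max\{\rho,1\}^{-2a},\,r\bigr\}.
\]
Since $\alpha\ge3$ and $\alpha+1\le2a-3$, the right side is small outside a large compact set, uniformly in $n$. This proves (i).

Integration in $r$ and \eqref{eq:mean} give
\[
 \int_0^\infty E_n\dd r\le C_*\rho^\alpha\rho'^{\,b}\max\{\rho,\rho'\}^{2-2a}.
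\]
The right side is integrable against $\rho'^{-3}\dd\rho'$, because $b\ge4$ and $b-1-2a=-1-\alpha$. Together with $E_n\ge E$, this proves (ii).

For (iii), we have $E_n[\psi^pm]\le E_n[m]=1$. For $p\ge2$ we also have
\[
 E_n[\psi^pm]\le C_*\rho^\alpha\int_0^\infty\rho'^{\,-1-\alpha}\psi(\rho')^p\dd\rho'
 \le C_*(\rho/\rho_*)^\alpha .\qedhere
\]
\end{proof}

Define $D>0$ by $c_{n,s}|\mathbb S^{n-1}|D^{p-1}=N\beta_n$, and write
\[
 u=D\rho^{-\alpha}V,\qquad f=D^p\rho^{-\alpha p}W .
\]
By polar coordinates and \eqref{eq:q}, the relation $u=H^{-s}f$ becomes
\begin{equation}\label{eq:radial}
 V=E_n[Wm],
\end{equation}
and $f=u^p$ becomes $W=V^p$. For large $p$, the source is thus negligible where $V$ stays below $1$, and very large where $V$ exceeds $1$.

\subsection{The potential of one pulse}
Put $\eta=a^{-2}$ and $\delta=a^{-4}$. To a point $Z_0=(\rho_0,t_0)$ we attach the coordinates
\[
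 X=\log\frac\rho{\rho_0},\qquad S=\frac{2b\,(t-t_0)}{\rho_0^2},
\]
the boxes
\[
 \cB(Z_0)=\{|X|\le\eta,\ |S|\le\eta\},\qquad \cB'(Z_0)=\{|X|\le\eta^2,\ |S|\le\eta^2\},
\]
and the time $\tau(Z_0)$ at which $S=\frac12$. By Lemma~\ref{lem:kernel}(ii), $m(\cB'(Z_0))\ge C_*^{-1}$.

\begin{lemma}\label{lem:pulse}
Let $a_0$ be large in terms of $\varepsilon$. Let $\sigma\ne0$ be a positive measure on $\cB(Z_0)$ with finite mass $|\sigma|$, and let $h=\sup E[\sigma]$. Then $|\sigma|/2\le h\le|\sigma|$, and the supremum is attained at a unique point $Z_1=(\rho_1,t_1)$. In the coordinates of $Z_0$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\rho_1\le e^{-\varepsilon/(4a)}\rho_0$. Moreover, $S>\frac12$ on $\cB(Z_1)$, and $S\ge\frac54$ at the time $\tau(Z_1)$.
\item $E[\sigma]\ge(1-\delta)h$ on $\cB'(Z_1)$, and $E[\sigma]\le(1-10\delta)h$ outside $\cB(Z_1)$.
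\item $E[\sigma]\le e^{-ca}|\sigma|\,\omega(\rho/\rho_0)$ wherever $|S-1|\ge\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=(X,S)$, and let $Z'=(X',S')\in\cB(Z_0)$. For $S>S'$, the variables in \eqref{eq:product} are
\[
 \xi=\frac{e^{2X}}{q^2(S-S')},\qquad \zeta=\frac{e^{2X'}}{S-S'} .
\]
Write $E=e^{a\Psi}$. As $a\to\infty$, the numbers $\alpha/a$, $b/a$ and $q$ tend to $1$. Hence $\Psi$ converges smoothly, in all four variables, near $Z=(0,1)$ and $Z'=0$. At $Z'=0$ the limit is
\[
 1+X-\log S-\frac{e^{2X}+1}{2S}.
\]
Its Hessian at $(0,1)$ is $\bigl(\begin{smallmatrix}-2&1\\1&-1\end{smallmatrix}\bigr)$, which is negative definite. So there is a fixed disc $\mathcal U$, centered at $(0,1)$ and of radius less than $\frac14$, such that for large $a$,
\[
 -CI\le\nabla_Z^2\Psi\le-cI,\qquad
 |\Psi(Z,Z')-\Psi(Z,0)|+|\nabla_Z\Psi(Z,Z')-\nabla_Z\Psi(Z,0)|\le C\eta
\]
on $\mathcal U\times\cB(Z_0)$.

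Consider first a point $Z\notin\mathcal U$. Either $E=0$, or $|\xi-1|+|\zeta-1|\ge c$ and hence $\phi(\xi)\phi(\zeta)\le e^{-c}$. Since $\phi\le C\omega$, we also have
\[
 \phi(\xi)\phi(\zeta)\le C\omega(\xi/\zeta)\le C\omega(\rho/\rho_0).
\]
As $b\ge\alpha$, formula \eqref{eq:product} gives $E\le(\phi(\xi)\phi(\zeta))^{\alpha/2}$. It follows that, for large $a$,
\begin{equation}\label{eq:outside}
 E[\sigma]\le e^{-ca}|\sigma|\,\omega(\rho/\rho_0)\qquad\text{outside }\mathcal U .
\end{equation}
This proves (iii).

On $\mathcal U$, put $\ell=\log E[\sigma]$. Then
\[
 \nabla\ell=a\langle\nabla_Z\Psi\rangle,\qquad
 \nabla^2\ell=a\langle\nabla_Z^2\Psi\rangle+a^2\operatorname{Cov}(\nabla_Z\Psi),
\]
where the mean and the covariance refer to the probability measure proportional to $E(Z,\cdot)\sigma$. The covariance is at most $C\eta^2$. Therefore
\begin{equation}\label{eq:concave}
 -CaI\le\nabla^2\ell\le-caI\qquad\text{on }\mathcal U .
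\end{equation}
At $Z_*=(\log q,1)$, the function $\Psi(\cdot,0)$ and its gradient vanish. Thus
\[
 |\nabla\ell(Z_*)|\le Ca\eta,\qquad E[\sigma](Z_*)\ge e^{-Ca\eta}|\sigma|\ge|\sigma|/2 .
\]
By \eqref{eq:outside} and \eqref{eq:concave}, $E[\sigma]$ has a unique maximum point $Z_1$, and $|Z_1-Z_*|\le C\eta$. Since $\eta=a^{-2}$, statement (i) follows from \eqref{eq:q} when $a$ is large in terms of $\varepsilon$.

Finally, the coordinates of $Z_0$ and of $Z_1$ differ by an affine map whose linear part is close to the identity. So \eqref{eq:concave} gives
\[
 \ell\ge\log h-Ca\eta^4\quad\text{on }\cB'(Z_1),\qquad
 \ell\le\log h-ca\eta^2\quad\text{on }\mathcal U\setminus\cB(Z_1).
\]
We have $a\eta^4=a^{-7}$, $a\eta^2=a^{-3}$ and $\delta=a^{-4}$. Together with \eqref{eq:outside}, this proves (ii).
\end{proof}

\subsection{Failure of the universal estimate}
We now fix the parameters. Choose $a_0$ so that Lemma~\ref{lem:pulse} holds. With the constant $c$ from part (iii) of that lemma, enlarge $a_0$ so that $64ae^{-ca}/\varepsilon\le\delta/4$ for all $a\ge a_0$. Then choose $s_0$ so large that, under \eqref{eq:regime},
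\begin{equation}\label{eq:choices}
\begin{gathered}
 \frac{16a}\varepsilon\,(4e^{-ca}+8\kappa_n)+(1-\delta)^p\le\delta,\\
 (1+\delta)^p\,m(\cB')\ge4,\qquad C_*(3/4)^p\le\frac14 .
\end{gathered}
\end{equation}
Here $C_*$ is the constant in Lemma~\ref{lem:kernel}(iii), and $m(\cB')$ does not depend on the center of the box.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Let $Z_0=(1,0)$ and $\tau_0=\tau(Z_0)$. For $\lambda>0$, consider \eqref{eq:radial} with the source
\[
 W=\lambda\one_{\cB(Z_0)}+V^p\one_{\{t>\tau_0\}} .
\]
In the original variables, this is
\begin{equation}\label{eq:cauchy}
 u=\lambda u^0+H^{-s}\bigl(u^p\one_{\{t>\tau_0\}}\bigr).
\end{equation}
The function $u^0$ is bounded by Lemma~\ref{lem:kernel}(iii), and it is positive for $t>\tau_0$.

Let $u_\lambda$ be the increasing limit of the Picard iterates of \eqref{eq:cauchy}, started from zero. It takes values in $[0,\infty]$, and it lies below every supersolution. By monotone convergence it is nondecreasing and left continuous in $\lambda$. We write $V_\lambda$ and $W_\lambda$ for the associated radial functions, and set
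\[
 \cG=\{\lambda>0:\ u_\lambda\text{ is bounded on }\R^n\times\R\}.
\]
For $\lambda\in\cG$, the function $u_\lambda$ is continuous, so it is a solution in $\{t>\tau_0\}$. We shall prove that $\cG$ is a nonempty bounded open interval, and that this is incompatible with \eqref{eq:universal}.

\smallskip
\emph{Step 1. A criterion for boundedness.}
Suppose that $u_\lambda$ is bounded on $\{t\le\tau\}$ for some $\tau\ge\tau_0$. Suppose also that, for some $\psi$ as in Lemma~\ref{lem:kernel}(iii),
\begin{equation}\label{eq:criterion}
 E_n\bigl[W_\lambda\one_{\{t\le\tau\}}m\bigr]\le\tfrac12\psi\qquad\text{for }t>\tau .
\end{equation}
By that lemma and the last condition in \eqref{eq:choices}, induction shows that all the iterates are at most $\frac34\psi$ for $t>\tau$. Since $\rho^{-\alpha}\psi$ is bounded, $\lambda\in\cG$. Taking $\tau=\tau_0$, we see that $\cG$ contains all small $\lambda$.

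In Steps 2--4, we fix $\lambda\in\cG$, drop the subscript, and put $\mu=Wm$.

\smallskip
\emph{Step 2. No pulse is too large.}
Let $\tau(Z)\ge\tau_0$, and let $\sigma$ be the restriction of $\mu$ to $\cB(Z)$. We claim that
\begin{equation}\label{eq:height}
 \sup E[\sigma]<1+3\delta,\qquad\text{and hence}\qquad|\sigma|\le4 .
\end{equation}
Suppose not, and let $\widetilde Z$ be the maximum point of $E[\sigma]$. Since $V\ge E[\sigma]$, Lemma~\ref{lem:pulse}(ii) gives $V\ge1+\delta$ on $\cB'(\widetilde Z)$. This box lies in $\{t>\tau_0\}$, where $W=V^p$. By \eqref{eq:choices}, $\mu(\cB(\widetilde Z))\ge4$. So, by Lemma~\ref{lem:pulse}, the claim fails at $\widetilde Z$ as well.

Repeating the argument, we obtain points at which $V\ge1$ and whose radii tend to zero. This is impossible, because $u=D\rho^{-\alpha}V$ is bounded. Thus \eqref{eq:height} holds. For $Z=Z_0$ it gives $\lambda\,m(\cB(Z_0))\le4$, so $\cG$ is bounded.

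\smallskip
\emph{Step 3. The source is a train of pulses.}
Starting from $Z_0$, let $\sigma_k$ be the restriction of $\mu$ to $\cB(Z_k)$, and let $Z_{k+1}=(\rho_{k+1},t_{k+1})$ be the maximum point of $E[\sigma_k]$. The measures $\sigma_k$ are nonzero, since $V>0$ for $t>\tau_0$. Put
\[
 \tau_k=\tau(Z_k),\qquad \Pi_k=E_n\bigl[\one_{\{t\le\tau_k\}}\mu\bigr].
\]
By Lemma~\ref{lem:pulse}(i), $\cB(Z_{k+1})\subset\{\tau_k<t\le\tau_{k+1}\}$, the radii $\rho_k$ tend to zero, and
\begin{equation}\label{eq:sum}
 \sum_{j\ge0}\omega(\rho/\rho_j)\le\frac2{1-e^{-\varepsilon/(4a)}}\le\frac{16a}\varepsilon
 \qquad\text{for all }\rho>0 .
\end{equation}
We prove by induction that
\begin{equation}\label{eq:background}
 W\le(1-\delta)^p\qquad\text{on }\{t\le\tau_k\}\setminus\bigcup_{j\le k}\cB(Z_j).
\end{equation}
For $k=0$, the source vanishes on this set. Assume \eqref{eq:background} for some $k$.

Lemma~\ref{lem:kernel}(i) and \eqref{eq:height} give, for every $j$,
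\[
 E_n[\sigma_j]\le E[\sigma_j]+8\kappa_n\,\omega(\rho/\rho_j).
\]
By Lemma~\ref{lem:pulse}(i) and (iii), the bound $E[\sigma_j]\le4e^{-ca}\omega(\rho/\rho_j)$ holds if $j<k$ and $t>\tau_k$. It also holds if $j=k+1$ and $t\le\tau_{k+1}$. Since $E_n[m]=1$, the part of the source in \eqref{eq:background} contributes at most $(1-\delta)^p$ to $\Pi_k$. Using \eqref{eq:sum} and \eqref{eq:choices}, we obtain
\begin{alignat}{2}
 \Pi_k&\le E[\sigma_k]+\delta&\qquad&\text{for }t>\tau_k,\label{eq:future}\\
 \Pi_k+E_n[\sigma_{k+1}]&\le E[\sigma_k]+\delta&&\text{for }\tau_k<t\le\tau_{k+1}.\label{eq:window}
\end{alignat}

Let $\mathcal R=\{\tau_k<t\le\tau_{k+1}\}\setminus\cB(Z_{k+1})$. On $\mathcal R$, Lemma~\ref{lem:pulse}(ii) and \eqref{eq:height} bound the right side of \eqref{eq:window} by
\[
 (1-10\delta)(1+3\delta)+\delta\le1-6\delta .
\]
The Picard iterates $V^{(i)}$ lie below $V$ everywhere. Therefore
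\[
 V^{(i+1)}\le1-6\delta+E_n\bigl[(V^{(i)})^p\one_{\mathcal R}\,m\bigr]\qquad\text{on }\mathcal R .
\]
Since $V^{(0)}=0$ and $(1-\delta)^p\le\delta$, all the iterates are at most $1-\delta$ on $\mathcal R$. Hence so is $V$. This proves \eqref{eq:background} for $k+1$. In particular, \eqref{eq:background} and \eqref{eq:future} hold for every $k$.

\smallskip
\emph{Step 4. The set $\cG$ is open.}
Let $B=\sup u$. We have
\[
 \sup E[\sigma_k]\le V(Z_{k+1})\le D^{-1}B\rho_{k+1}^\alpha\longrightarrow0 .
\]
By \eqref{eq:future}, there is $k$ such that $\Pi_k\le\frac13$ for $t>\tau_k$.

On $\{t\le\tau_k\}$ the function $W$ is bounded. This follows from \eqref{eq:background} outside the boxes, and from $u\le B$ inside them. Also, $W/\rho^{\alpha p}$ is bounded. So Lemma~\ref{lem:kernel}(iii), with $\rho_*=1$, shows that $\Pi_k/\rho^\alpha$ is bounded. Choosing $\rho_*$ small, we get
\begin{equation}\label{eq:margin}
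 \Pi_k\le\tfrac13\psi\qquad\text{for }t>\tau_k .
\end{equation}

Choose $M>0$ with $2^pB^{p-1}M^{-s}\le\frac12$. For small $\nu>0$, put
\[
 g(t)=\nu e^{M(t-\tau_0)},\qquad \lambda'=(1+\nu/2)\lambda,
\]
so that $g\le1$ for $t\le\tau_k$. For these times $(1+g)^p\le1+2^pg$. By Lemma~\ref{lem:basic}(i),
\[
 H^{-s}(gu^p)\le B^{p-1}g\int_0^\infty\frac{r^{s-1}e^{-Mr}}{\Gamma(s)}\,S_ru\dd r\le B^{p-1}M^{-s}gu .
\]
Consequently, for $\tau_0<t\le\tau_k$,
\[
 \lambda'u^0+H^{-s}\bigl((1+g)^pu^p\one_{\{t>\tau_0\}}\bigr)
 \le\Bigl(1+\frac\nu2+\frac g2\Bigr)u\le(1+g)u .
\]
Thus $u_{\lambda'}\le(1+g)u$ in this time interval. If $\nu$ is small enough, then $W_{\lambda'}\le\frac32W$ on $\{t\le\tau_k\}$. By \eqref{eq:margin}, condition \eqref{eq:criterion} holds for $\lambda'$ with $\tau=\tau_k$. Hence $\lambda'\in\cG$.

\smallskip
\emph{Step 5. Conclusion.}
By monotonicity in $\lambda$, we have shown that $\cG=(0,\lambda^*)$ with $0<\lambda^*<\infty$. Put $A=\lambda^*\sup u^0+1$, and choose $\tau'>0$ with $A^p\tau'^{\,s}\le\Gamma(s+1)$. For $\lambda\le\lambda^*$, the iterates of \eqref{eq:cauchy} are at most $A$ on $\{t\le\tau_0+\tau'\}$.

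Suppose that \eqref{eq:universal} holds in $\Omega=\{t>\tau_0\}$ with a constant independent of the solution. Then the functions $u_\lambda$, $\lambda<\lambda^*$, are also uniformly bounded on $\{t\ge\tau_0+\tau'\}$. By left continuity, $u_{\lambda^*}$ is bounded, so $\lambda^*\in\cG$. This is a contradiction.

Therefore \eqref{eq:universal} fails, and Proposition~\ref{prop:doubling} provides a bounded positive entire solution. For integer $s$, it is a smooth solution of the differential equation by Lemma~\ref{lem:representation}.
\end{proof}

\end{document}
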